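\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\Mustata}{Musta\c{t}\u{a}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf Jet Schemes of Locally Complete Intersections}

{\bf via Projection to Affine Space}

\smallskip

Claude. Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

Fix an algebraically closed field $k$ of characteristic zero. An $m$-jet on a
variety $X$ over $k$ is a morphism $\Spec k[t]/(t^{m+1})\to X$, and an arc is a
morphism $\Spec k[[t]]\to X$. The $m$-jets are the closed points of the jet
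scheme $X_m$. The purpose of this note is to give a short proof of the
following theorem of \Mustata{} \cite[Theorem 0.1]{Mu}, which settled a
conjecture of Eisenbud and Frenkel.

\begin{theorem}\label{main}
Let $X$ be a locally complete intersection variety over $k$. Then $X$ has
rational singularities if and only if all the schemes $X_m$, $m\geq 1$, are
irreducible.
\end{theorem}

The proof in \cite{Mu} computes a motivic integral on an embedded resolution
and then applies a case of Inversion of Adjunction due to Stevens. Ein,
Lazarsfeld and \Mustata{} \cite{ELM} replaced the integral by a direct study of
contact loci. Ein, \Mustata{} and Yasuda proved the required Inversion of
Adjunction by means of arcs (see \cite{EMY} and \cite{EM1}), and \cite{EM2}
gives a simplified account with no integrals. This last treatment is the
closest to ours. It rests on a description of the truncation maps between the
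jet schemes of a singular variety, on the codimension of cylinders of arcs, and
on the birational transformation theorem of Denef and Loeser \cite{DL}. For an
extension to arbitrary varieties see \cite{dFD}, and for a recent derivation
through contact cylinders see \cite[Corollary 5.3.4]{Zh}.

The proof below uses none of this theory. It also needs no normal crossings, no
singularities of pairs, and no separate proof that $X$ is normal. We quote the
existence of a resolution and Kempf's criterion, which restates rationality in
terms of differential forms. The rest is Taylor's formula and elementary
dimension theory.

The idea is to compare $X$ with a resolution $\tX$ only after projecting both
to affine space. Locally, $X\subseteq\A^n\times\A^r$ is given by $r$ equations
$f(x,y)=0$, and $\Delta=\det(\partial f/\partial y)$ is not identically zero on
$X$. Let $g\colon\tX\to\A^n$ be the map given by $x$. Rationality says that
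$\Delta$ divides the Jacobian of $g$. Let $X_m^e$ and $\tX_m^e$ be the sets of
$m$-jets along which $\Delta$ has order $e\geq1$. If $m\geq 2e$, then by
Hensel's lemma the two maps
$$X_m^e\longrightarrow(\A^n)_m\longleftarrow\tX_m^e$$
have the same image. The fibers of the first have dimension $e$, and if $X$ has
rational singularities, those of the second have dimension at least $e$. Hence
$$\dim X_m^e\leq\dim\tX_m^e<(m+1)n,$$
and a count of equations shows that this leaves no room for a second component
in any jet scheme. If instead $\Delta$ vanishes to higher order than the
Jacobian along some divisor, the jets transverse to that divisor give
$\dim X_m^e\geq(m+1)n$.

The projection saves work for two reasons. We never have to decide which jets
of $X$ lift to arcs, since the $x$-coordinates of a jet in $X_m^e$ always come
from an arc. Moreover, both families of fibers belong to maps between
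\emph{smooth} varieties, so a single lemma of linear algebra controls them.

Section 1 contains the count of equations, and Section 2 the reformulation of
rationality. Theorem~\ref{main} is proved in Section 3. Section 4, which is not
needed for the proof, gives two examples and applies the same argument to log
canonical singularities.

\subsection*{Credits}
The ingredients have known sources. The use of constant jets and the count of
equations in Proposition~\ref{components} come from \cite[\S1]{Mu}. Combining
them with an arc that leaves the singular locus is the idea of
\cite[Lemma 3.2]{EMY} and of the proof of \cite[Theorem 1.1]{EM1}.
Lemma~\ref{fibers} is the easy local computation underlying
\cite[Lemma 3.4]{DL}; tangent spaces to jet schemes are used in a similar way
in \cite{dFD}. Hensel's lemma for a Jacobian minor is used in \cite{DL},
\cite{EM1} and \cite{EM2}, and testing a divisor by transverse jets is standard
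(see \cite{EMY}, \cite{ELM}). The contribution of this note is the comparison
inside $(\A^n)_m$, which makes these elementary steps sufficient.

\section{Jets of Complete Intersections}

Varieties are integral, points are closed points, and
$\dim\emptyset=-\infty$. A morphism $\varphi$ induces morphisms $\varphi_m$ of
jet schemes. The center of a jet $u$ is the point $u(0)$. The order of a
function $h$ along an $m$-jet $u$ is the order of $h(u)\in k[t]/(t^{m+1})$,
which is $\infty$ if $h(u)=0$. If $U$ is a smooth variety of dimension $d$,
\'etale coordinates show that $U_m\to U$ is locally trivial with fiber
$\A^{md}$, so $U_m$ is irreducible of dimension $(m+1)d$.

Both conditions in Theorem~\ref{main} are local on $X$. For irreducibility,
this is because a cover of $X$ by nonempty open sets induces an open cover of
$X_m$ in which any two members meet. We may therefore assume throughout that
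$X$ has dimension $n$ and is the closed subscheme of $\A^{n+r}$ defined by $r$
polynomials $f=(f_1,\ldots,f_r)$. (Inverting a function adds one variable and
one equation.) As $X$ is generically smooth, we may name the coordinates
$x_1,\ldots,x_n,y_1,\ldots,y_r$ so that
$$\Delta=\det(\partial f_i/\partial y_j)$$
is not identically zero on $X$. The projection $p\colon X\to\A^n$,
$p(x,y)=x$, is \'etale on $X^\circ=X\cap\{\Delta\neq0\}$. For
$0\leq e\leq m$, consider the locally closed set
$$X_m^e=\{u\in X_m\mid\ord\Delta(u)=e\}.$$
In particular, $X_m^0=(X^\circ)_m$ is open and irreducible, of dimension
$(m+1)n$. We call its closure the main component of $X_m$. All other components
are disjoint from $X_m^0$.

Along such a component the order of $\Delta$ may be large, or even infinite.
The next proposition passes to a higher jet scheme, where the order is small
compared with the length of the jets.

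\begin{proposition}\label{components}
If $C$ is an irreducible component of $X_\ell$ other than the main one, then
there are $e\geq1$ and $m\geq 2e$ such that
$$\dim X_m^e-(m+1)n\ \geq\ \dim C-(\ell+1)n\ \geq\ 0.$$
\end{proposition}

\begin{proof}
The equations of $X_\ell$ in $\A^{(\ell+1)(n+r)}$ are the $(\ell+1)r$
coefficients of $1,t,\ldots,t^\ell$ in the $f_i(u)$. The second inequality thus
follows from Krull's principal ideal theorem.

The map $\A^1\times C\to X_\ell$, $(\lambda,u)\mapsto u(\lambda t)$, has
irreducible image containing $C$, so its image is $C$. Taking $\lambda=0$, we
find that $C$ contains the constant jet at some point $z\in X$, and necessarily
$\Delta(z)=0$. Join $z$ to a point of $X^\circ$ by an irreducible curve. Its
normalization gives an arc $\alpha$ on $X$, centered at $z$, with
$\Delta(\alpha)\neq0$. Put
$$\gamma(t)=\alpha(t^{\ell+1}),\qquad e_0=\ord\Delta(\gamma),\qquad m=2e_0.$$
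Then $\ell<e_0<\infty$, and the $\ell$-jet of $\gamma$ is the constant jet at
$z$, which lies in $C$.

Let $C'\subseteq X_m$ be the inverse image of $C$ under truncation. It is cut
out in the irreducible set $C\times\A^{(m-\ell)(n+r)}$ by the $(m-\ell)r$
coefficients of $t^{\ell+1},\ldots,t^m$ in the $f_i(u)$. By Krull's theorem
again, every nonempty open subset of $C'$ has dimension at least
$\dim C+(m-\ell)n$. The subset of $C'$ where $\ord\Delta\leq e_0$ is open, and
it contains the $m$-jet of $\gamma$. It is covered by
$X_m^1,\ldots,X_m^{e_0}$, so one of these sets has dimension at least
$\dim C+(m-\ell)n$.
\end{proof}

\section{A Criterion for Rationality in Terms of Two Jacobians}

By \cite{Hi}, there is a proper birational morphism $\mu\colon\tX\to X$, with
$\tX$ a smooth variety, which is an isomorphism over $X^\circ$. Put
$g=p\circ\mu\colon\tX\to\A^n$ and $dx=dx_1\wedge\cdots\wedge dx_n$. We have two
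effective divisors on $\tX$:
$$D=\operatorname{div}(\Delta\circ\mu),\qquad R=\operatorname{div}(g^*dx).$$
Thus $R$ is defined by the Jacobian determinant of $g$.

\begin{proposition}\label{rational}
$X$ has rational singularities if and only if $R\geq D$.
\end{proposition}

\begin{proof}
Kempf's criterion (\cite[p.~50]{KKMS}; see also \cite[\S5.1]{KM}) states that a
variety in characteristic zero has rational singularities if and only if it is
Cohen--Macaulay and the natural inclusion
$\mu_*\omega_{\tX}\subseteq\omega_X$ is an equality. Here $\omega_X$ is the
dualizing sheaf and $\mu$ is any resolution.

Our $X$ is Cohen--Macaulay, and by the adjunction formula $\omega_X$ is freely
generated by the form $dx/\Delta$. The equality therefore holds if and only if
$\mu^*(dx/\Delta)$ is regular on $\tX$. The divisor of this form is $R-D$.
\end{proof}

\begin{remark}
Kempf's criterion does not presuppose normality. For Cohen--Macaulay $X$, the
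map $\cO_X\to\mathbf{R}\mu_*\cO_{\tX}$ is an isomorphism if and only if its
Grothendieck dual $\mathbf{R}\mu_*\omega_{\tX}\to\omega_X$ is one, and
$\mathbf{R}\mu_*\omega_{\tX}=\mu_*\omega_{\tX}$ by Grauert--Riemenschneider
vanishing.
\end{remark}

\section{Irreducibility via Projection to Affine Space}

The two preceding sections are linked by the following statement.

\begin{theorem}\label{numerical}
With the notation above, these conditions are equivalent:
\begin{enumerate}
\item[i)] $R\geq D$.
\item[ii)] $\dim X_m^e<(m+1)n$ whenever $e\geq1$ and $m\geq2e$.
\end{enumerate}
\end{theorem}

Let us first deduce the main result.

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{rational} and Theorem~\ref{numerical}, $X$ has rational
singularities if and only if ii) holds. If ii) holds, then by
Proposition~\ref{components} no jet scheme has a component other than the main
one. Conversely, if $X_m$ is irreducible, then the complement of $X_m^0$ has
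dimension less than $(m+1)n$, and it contains $X_m^e$ for every $e\geq1$.
\end{proof}

The proof of Theorem~\ref{numerical} rests on one estimate for smooth
varieties.

\begin{lemma}\label{fibers}
Let $U$ be a smooth variety of dimension $d$, let $\varphi\colon U\to\A^d$ be a
morphism, and let $u\in U_m$. Let $j\leq\infty$ be the order along $u$ of the
Jacobian determinant of $\varphi$, and $F$ the fiber of $\varphi_m$ through
$u$.
\begin{enumerate}
\item[i)] The dimension of $F$ at $u$ is at most $j$.
\item[ii)] If $0\leq e\leq j$ and $m\geq2e$, then the jets in $F$ which agree
with $u$ modulo $t^{m+1-e}$ form a set of dimension at least $e$.
\end{enumerate}
\end{lemma}

Since $m+1-e>e$, a function of order $e$ along $u$ has order $e$ along all the
jets in ii).

\begin{proof}
Write $\Lambda=k[t]/(t^{m+1})$. Local parameters at the center of $u$ identify
the jets having this center with $(t\Lambda)^d$, and express $\varphi$ by power
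series. Let $A$ be the Jacobian matrix of $\varphi$ evaluated at $u$. If the
entries of $v$ lie in an ideal of square zero, Taylor's formula reads
\begin{equation}\label{taylor}
\varphi(u+v)=\varphi(u)+Av.
\end{equation}
Row and column operations over $\Lambda$ turn $A$ into a diagonal matrix with
entries $t^{c_1},\ldots,t^{c_d}$, where $0\leq c_i\leq m+1$. We have
$\sum c_i=j$ if $j$ is finite, and $\sum c_i>m$ otherwise.

The tangent vectors to $U_m$ at $u$ are the $u+\varepsilon w$, with
$w\in\Lambda^d$ and $\varepsilon^2=0$. By \eqref{taylor}, $T_uF$ is the kernel
of $A$ on $\Lambda^d$. Its dimension is $\sum c_i\leq j$, which gives i).

In ii), the ideal $t^{m+1-e}\Lambda$ has square zero. By \eqref{taylor}, the
set in question is a translate of the kernel of $A$ on
$(t^{m+1-e}\Lambda)^d$. Its dimension is
$\sum\min(c_i,e)\geq\min(\sum c_i,e)=e$.
\end{proof}

We will use the theorem on fiber dimension in the following form. Let $\psi$ be
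a morphism of schemes of finite type over $k$, with source $S$. If all its
nonempty fibers have dimension at least $c$, then
$\dim S\geq\dim\psi(S)+c$; if they all have dimension at most $c$, then
$\dim S\leq\dim\psi(S)+c$.

Let $\tX_m^e=\mu_m^{-1}(X_m^e)$ be the set of $m$-jets on $\tX$ along which
$\Delta\circ\mu$ has order $e$.

\begin{proposition}\label{formula}
If $m\geq2e$, then $\dim X_m^e=e+\dim g_m(\tX_m^e)$.
\end{proposition}

\begin{proof}
The map $\varphi=(x,f)\colon\A^{n+r}\to\A^{n+r}$ has Jacobian determinant
$\Delta$. The fiber of $p_m\colon X_m\to(\A^n)_m$ over a jet $\xi$ is the fiber
of $\varphi_m$ over $(\xi,0)$. By the two parts of Lemma~\ref{fibers}, with
$j=e$, every nonempty fiber of $X_m^e\to(\A^n)_m$ has dimension exactly $e$. It
remains to show that
$$p_m(X_m^e)=g_m(\tX_m^e).$$
The inclusion $\supseteq$ holds because $g=p\circ\mu$.

For the other inclusion we use Hensel's lemma, whose proof we recall. Represent
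a jet in $X_m^e$ by $(\xi,\eta)\in k[[t]]^{n}\times k[[t]]^r$, so that
$t^{2e+1}$ divides $f(\xi,\eta)$. The determinant of
$A=(\partial f/\partial y)(\xi,\eta)$ has order $e$, hence $B=t^eA^{-1}$ has
entries in $k[[t]]$. Expand
$$f(\xi,\eta+t^ew)=f(\xi,\eta)+t^eAw+t^{2e}Q(w),$$
where the entries of $Q$ are polynomials over $k[[t]]$ having only terms of
degree at least two in $w$. After multiplication by $t^{-2e}B$, the equation
$f(\xi,\eta+t^ew)=0$ becomes
$$w=-t^{-2e}Bf(\xi,\eta)-BQ(w).$$
The right-hand side is a $t$-adic contraction of $(tk[[t]])^r$ into itself, so
there is a solution $w\in(tk[[t]])^r$.

Now $(\xi,\eta+t^ew)$ is an arc on $X$. It agrees with $(\xi,\eta)$ modulo
$t^{e+1}$, so $\Delta$ has order $e$ along it. In particular, its generic point
lies in $X^\circ$, and by the valuative criterion of properness it lifts to an
arc on $\tX$. The $m$-jet of this lift lies in $\tX_m^e$, and its image under
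$g_m$ is $\xi$ modulo $t^{m+1}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{numerical}]
Assume $R\geq D$, and let $e\geq1$ and $m\geq2e$. Along each jet in $\tX_m^e$,
the Jacobian of $g$ has order at least $e$. By Lemma~\ref{fibers}~ii), the
nonempty fibers of $\tX_m^e\to(\A^n)_m$ have dimension at least $e$.
Proposition~\ref{formula} then gives
$$\dim X_m^e=e+\dim g_m(\tX_m^e)\leq\dim\tX_m^e<(m+1)n.$$
The last inequality holds because the jets in $\tX_m^e$ are centered on $D$.

Assume now that i) fails, so some prime divisor $E$ has coefficients $a$ in $D$
and $b$ in $R$ with $a>b\geq0$. Take $m=2a$. Let $S\subseteq\tX_m$ consist of
the jets along which a local equation of $E$ has order exactly one, and whose
center lies on no other component of $D+R$. This is a nonempty open subset of
the inverse image of $E$ in $\tX_m$, so $\dim S=(m+1)n-1$. Along each jet in
$S$, the function $\Delta\circ\mu$ has order $a$ and the Jacobian of $g$ has
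order $b$. Thus $S\subseteq\tX_m^a$, and by Lemma~\ref{fibers}~i) the fibers of
$S\to(\A^n)_m$ have dimension at most $b$. Proposition~\ref{formula} gives
\begin{equation}\label{excess}
\dim X_m^a\geq a+\dim g_m(S)\geq(m+1)n+(a-b-1).
\end{equation}
Since $a-b-1\geq0$, condition ii) fails.
\end{proof}

\section{Examples and Further Remarks}

\begin{example}
Let $X$ be the cusp $y^2=x^3$, with $\mu(s)=(s^2,s^3)$, and let $E$ be the
point $s=0$. Here $\Delta=2y$, $D=3E$ and $R=E$. The set $g_6(\tX_6^3)$
consists of the elements of order two in $k[t]/(t^7)$, so it has dimension $5$.
Proposition~\ref{formula} gives $\dim X_6^3=8$, while the main component of
$X_6$ has dimension $7$. This is easily confirmed: a jet in $X_6^3$ has
$\ord x=2$ and $\ord y=3$, and its $5+4$ coefficients are subject to one
equation.
\end{example}

\begin{example}
Let $X\subset\A^{n+1}$, $n\geq2$, be the cone over a smooth projective
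hypersurface of degree $d\geq2$. Let $\mu$ be the blowing-up of the vertex,
with exceptional divisor $E$. The divisors $D$ and $R$ agree away from $E$,
where their coefficients are $d-1$ and $n-1$, respectively. So all the jet
schemes of $X$ are irreducible exactly when $d\leq n$.
\end{example}

The same three tools, namely Propositions~\ref{components} and~\ref{formula}
and Lemma~\ref{fibers}, also give the log canonical statement. It was
conjectured in \cite[Conjecture 0.2]{Mu} and proved in
\cite[Theorem 1.3]{EM1}.

\begin{theorem}[Ein--\Mustata]
A normal locally complete intersection variety $X$ over $k$ is log canonical if
and only if all its jet schemes are pure dimensional.
\end{theorem}

\begin{proof}
The question is local, so we keep our notation. By
Proposition~\ref{components}, all the jet schemes are pure dimensional if and
only if
\begin{equation}\label{lc}
\dim X_m^e\leq(m+1)n\quad\text{whenever $e\geq1$ and $m\geq2e$.}
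\end{equation}
Choose $\mu$ so that $D=\sum a_iE_i$, with all $a_i\geq1$, has simple normal
crossing support. Since $g$ is \'etale away from $D$, we can write
$R=\sum b_iE_i$. We have $K_{\tX/X}=R-D$, so $X$ is log canonical if and only
if $b_i\geq a_i-1$ for all $i$ (see \cite[\S2.3]{KM}). If some
$b_i\leq a_i-2$, then \eqref{excess} shows that \eqref{lc} fails.

Suppose that $b_i\geq a_i-1$ for all $i$, and let $m\geq2e$. The set $\tX_m^e$
is a finite union of sets $T_\nu$, where $\sum a_i\nu_i=e$ and $T_\nu$ consists
of the jets of order $\nu_i$ along each $E_i$. With $|\nu|=\sum\nu_i$, the
normal crossing condition gives $\dim T_\nu\leq(m+1)n-|\nu|$. Along a jet in
$T_\nu$, the Jacobian of $g$ has order at least
$\sum(a_i-1)\nu_i=e-|\nu|$. Apply Lemma~\ref{fibers}~ii) with $e-|\nu|$ in
place of $e$. The jets it produces agree with the given one modulo $t^{e+1}$,
so they stay in $T_\nu$. Hence
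$$\dim g_m(T_\nu)\leq\dim T_\nu-(e-|\nu|)\leq(m+1)n-e,$$
and \eqref{lc} follows from Proposition~\ref{formula}.
\end{proof}

\begin{remark}
In the proof of Theorem~\ref{main}, characteristic zero was used only in
Section~2. In any characteristic, if a resolution $\mu$ as in that section
exists, then all the $X_m$ are irreducible if and only if $\mu^*(dx/\Delta)$ is
regular. For jet-theoretic results in positive characteristic that do not
assume a resolution, see \cite{IR}.
\end{remark}

\end{document}
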